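\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\hS}{\hat\Sigma_n}

\begin{document}

\title[Partial estimation of covariance matrices]{Partial estimation of covariance matrices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levina and Vershynin bounded the operator norm error made in estimating a Hadamard product $M \cdot \Sigma$ from $n$ samples of a $p$-variate normal distribution with covariance $\Sigma$. We prove their theorem from first principles, with one integration by parts and one quadratic inequality. The proof rests on the fact that the error for a mask $M$ is controlled by the errors for the masks $M^2$ and $I$. It also gives the optimal powers of $\log p$. In particular, $n = O(m \log p)$ samples are enough to estimate any fixed symmetric part of $\Sigma$ with $m$ entries per row.
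\end{abstract}

\maketitle

\section{Introduction}

Let $X_1, \ldots, X_n$ be independent centered normal vectors in $\R^p$ with an unknown covariance matrix $\Sigma$. The sample covariance matrix
$$
\hS = \frac1n \sum_{k=1}^n X_k X_k^T
$$
has rank at most $n$, so for $n < p$ one cannot expect it to be close to $\Sigma$ in the operator norm $\|\cdot\|$. With so few observations one may still hope to recover a part of $\Sigma$, such as a band around the diagonal. The part is specified by a symmetric matrix $M$, called a mask, and the Hadamard (entrywise) product $M \cdot \Sigma$ is estimated by $M \cdot \hS$.

Levina and Vershynin \cite[Theorem 2.1]{LV} proved that every fixed mask satisfies
\begin{equation} \label{LV}
\E \|M \cdot \hS - M \cdot \Sigma\|
\le C \log^3(2p) \Big( \frac{\|M\|_{1,2}}{\sqrt n} + \frac{\|M\|}{n} \Big) \|\Sigma\|,
\end{equation}
where $\|M\|_{1,2} = \max_j \|M e_j\|_2$ is the largest Euclidean norm of a column and $C$ is an absolute constant. Their proof combines decoupling, a discretization of the sphere, Gaussian concentration and union bounds. Chen, Gittens and Tropp \cite{CGT} later found a shorter analysis, based on a Rosenthal inequality for random matrices.

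The aim of this paper is to prove \eqref{LV} without any of these tools. We show that {\em the error for the mask $M$ is controlled by the errors for the masks $M^2$ and $I$}, where $M^2$ is the ordinary matrix square. Once $M$ is normalized so that $\|M\| = 1$, squaring increases neither of the two norms in \eqref{LV}. The worst error over all masks with given bounds on these norms is therefore controlled by itself, and the theorem follows.

\section{Main result}

We keep the notation of the introduction. The integers $n, p \ge 1$ are arbitrary, $\Sigma$ may be singular, and logarithms are natural.

\begin{theorem}[Error of the masked estimator] \label{main}
Every fixed real symmetric $p \times p$ matrix $M$ satisfies
$$
\E \|M \cdot \hS - M \cdot \Sigma\|
\le \Big( 5 \|M\|_{1,2} \sqrt{\frac{\log(2p)}{n}} + 22 \|M\| \frac{\log(2p)}{n} \Big) \|\Sigma\|.
$$
\end{theorem}

Since $\log(2p) \ge \log 2$, this gives \eqref{LV} with $C = 46$. The proof occupies Sections~\ref{s: preliminaries} and~\ref{s: proof}.

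\begin{corollary}[Sparse masks] \label{sparse}
Let $M$ be a fixed symmetric $0/1$ matrix with at most $m$ ones per column, and let $\varepsilon \in (0,1)$. If $n \ge 64 \, \varepsilon^{-2} m \log(2p)$, then
$$
\E \|M \cdot \hS - M \cdot \Sigma\| \le \varepsilon \|\Sigma\|.
$$
\end{corollary}

\begin{proof}
Here $\|M\|_{1,2}^2$ and $\|M\|$ are both at most $m$, so the bracket in Theorem~\ref{main} is at most $5\varepsilon/8 + 22\varepsilon^2/64 \le \varepsilon$.
\end{proof}

\begin{remark}[Powers of the logarithm]
Neither power of $\log(2p)$ in Theorem~\ref{main} can be lowered while the other is kept. Take $M = \Sigma = I$, as in \cite[Remark 3]{LV}. The expected error is then $\E \max_{i \le p} |\frac1n \sum_k X_{ki}^2 - 1|$. It has order $\sqrt{\log(2p)/n}$ as $n \to \infty$, and order $\log(2p)$ when $n = 1$.
\end{remark}

\begin{remark}[Previous results]
The simplest earlier analysis known to us is that of \cite{CGT}. It deduces a matrix Rosenthal inequality from the noncommutative Khintchine inequality, and then estimates the matrix variance and the largest of the summands $M \cdot X_k X_k^T$. For normal data the outcome \cite[Theorem 1.1]{CGT} has $\sqrt{\log p}$ in the first term and $\log p \, \log(np)$ in the second; see also Remark~\ref{r: correlated}. Another available route is to decouple and apply the noncommutative Khintchine inequality twice \cite{HP, BLNH}; the general bound of \cite{BLNH} also carries a factor $\log(np)$. The proof below needs no symmetrization, decoupling or maximal inequality, and it quotes no concentration inequality. Bounds with the same logarithms as ours are known for a different estimator, designed for Toeplitz covariance matrices \cite{KR}.
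\end{remark}

\begin{remark}[Origin of the ingredients]
The facts in Section~\ref{s: Hadamard} are classical and are also used in \cite{CGT}. Proposition~\ref{chaos} is, up to a constant, a special case of a moment inequality of Huang and Tropp \cite{HT-semigroup}. Our proof of it follows Tropp's proof of the noncommutative Khintchine inequality by integration by parts \cite{Tropp}; see \cite{MJCFT} for a parallel argument with exchangeable pairs. The idea of bounding a random variance by the error itself and solving a quadratic inequality comes from Rudelson \cite{Rudelson}. Self-bounding for Gaussian chaos is discussed in \cite[Example 7.3]{HT-Poincare}, where obstacles are noted in the case of matrix coefficients. What we add is the choice of a class of masks, stable under squaring, on which such an argument closes.
\end{remark}

\section{Preliminaries} \label{s: preliminaries}

\subsection{Proof outline}

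The entries of $M \cdot \hS$ are quadratic forms in independent standard normal variables. Integration by parts bounds the deviation of any such matrix in terms of the sum of the squares of its partial derivatives. In Section~\ref{s: derivatives} we bound this sum using $M^2 \cdot \hS$ and $I \cdot \hS$, and in Section~\ref{s: closing} we take a supremum over masks.

We write $A \preceq B$ if $B - A$ is positive semidefinite. For a random matrix $A$ we put $\|A\|_{L^r} = (\E \|A\|^r)^{1/r}$.

\subsection{Hadamard products} \label{s: Hadamard}

Comparing entries, one sees that
\begin{equation} \label{Hadamard}
N \cdot \Big( \sum_k x_k x_k^T \Big) = \sum_k \diag(x_k) \, N \diag(x_k)
\end{equation}
for every $p \times p$ matrix $N$ and all vectors $x_k \in \R^p$. Hence the Hadamard product of two positive semidefinite matrices is positive semidefinite (Schur's theorem). For symmetric $N$ this gives $0 \preceq N^2 \cdot \Sigma \preceq \|\Sigma\| \, (N^2 \cdot I)$. The diagonal entries of $N^2$ are $\|N e_j\|_2^2$, so
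\begin{equation} \label{mean}
\|N^2 \cdot \Sigma\| \le \|N\|_{1,2}^2 \, \|\Sigma\|.
\end{equation}

\subsection{Integration by parts}

Let $g = (g_\alpha)$ be a finite family of independent standard normal variables, and write $\partial_\alpha = \partial / \partial g_\alpha$. Integration by parts against the normal density shows that $\E \, g_\alpha f(g) = \E \, \partial_\alpha f(g)$ for every polynomial $f$.

\begin{proposition}[Moments of a matrix of quadratic forms] \label{chaos}
Let $Q$ be a symmetric $p \times p$ matrix whose entries are quadratic forms in $g$, and let $V = \sum_\alpha (\partial_\alpha Q)^2$. Then, for every integer $q \ge 1$,
$$
\|Q - \E Q\|_{L^{2q}}^2 \le q \, p^{1/q} \, \|V\|_{L^q}.
$$
\end{proposition}

\begin{proof}
Put $A = Q - \E Q$, $H_\alpha = \partial_\alpha Q$ and $r = 2q - 2$. We have $\sum_\alpha g_\alpha H_\alpha = 2Q$ and $\sum_\alpha \partial_\alpha H_\alpha = 2 \E Q$, as one checks on the monomials $g_\beta g_\gamma$. Integration by parts and the product rule then give
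\begin{align*}
2 \, \E \tr A^{2q}
&= \sum_\alpha \E \tr \big[ (g_\alpha H_\alpha - \partial_\alpha H_\alpha) A^{r+1} \big] \\
&= \sum_\alpha \E \tr \big[ H_\alpha \, \partial_\alpha (A^{r+1}) \big]
= \sum_\alpha \sum_{s=0}^{r} \E \tr ( H_\alpha A^s H_\alpha A^{r-s} ).
\end{align*}
Let $\lambda_1, \ldots, \lambda_p$ be the eigenvalues of $A$, and let $h_{ij} = h_{ji}$ be the entries of $H_\alpha$ in an orthonormal eigenbasis of $A$. Since $r$ is even,
$$
\tr ( H_\alpha A^s H_\alpha A^{r-s} )
\le \sum_{i,j} h_{ij}^2 \, |\lambda_j|^s |\lambda_i|^{r-s}
\le \sum_{i,j} h_{ij}^2 \, |\lambda_i|^r
= \tr (H_\alpha^2 A^r).
$$
In the second inequality we paired $(i,j)$ with $(j,i)$ and used that $(x^s - y^s)(x^{r-s} - y^{r-s}) \ge 0$ for $x, y \ge 0$. There are fewer than $2q$ values of $s$, so
\begin{align*}
\E \tr A^{2q}
\le q \, \E \tr (V A^r)
&\le q \, \E \sum_{i=1}^p \|V\| \, \lambda_i^{2q-2} \\
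&\le q \, \big( p \, \E \|V\|^q \big)^{1/q} \big( \E \tr A^{2q} \big)^{1 - 1/q},
\end{align*}
by H\"older's inequality for $\E \sum_i$. Thus $(\E \tr A^{2q})^{1/q} \le q \, p^{1/q} \|V\|_{L^q}$, and it remains to note that $\|A\|^{2q} \le \tr A^{2q}$.
\end{proof}

\section{Proof of Theorem~\ref{main}} \label{s: proof}

\subsection{Derivatives} \label{s: derivatives}

Let $t_1, \ldots, t_p$ be the columns of $\Sigma^{1/2}$. Then $\Sigma = \sum_l t_l t_l^T$, and we may take $X_k = \sum_l g_{kl} t_l$ with independent standard normal $g_{kl}$. Put $D_k = \diag(X_k)$ and $T_l = \diag(t_l)$. By \eqref{Hadamard}, every symmetric $N$ satisfies
\begin{equation} \label{sums}
\frac1n \sum_k D_k N D_k = N \cdot \hS, \qquad \sum_l T_l N T_l = N \cdot \Sigma.
\end{equation}
The derivative of $Q = N \cdot \hS$ in $g_{kl}$ is therefore $(B_{kl} + B_{kl}^T)/n$, where $B_{kl} = T_l N D_k$. For any square matrix $B$, expanding $(B - B^T)(B - B^T)^T \succeq 0$ shows that $(B + B^T)^2 \preceq 2 (B^T B + B B^T)$. Hence the matrix $V$ of Proposition~\ref{chaos} satisfies
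$$
0 \preceq V \preceq \frac{2}{n^2} \Big[ \sum_k D_k N \Big( \sum_l T_l^2 \Big) N D_k
+ \sum_l T_l N \Big( \sum_k D_k^2 \Big) N T_l \Big].
$$
The inner sums equal $I \cdot \Sigma$ and $n \, (I \cdot \hS)$. We bound each of them by its norm times the identity, and apply \eqref{sums} to $N^2$. This gives
\begin{equation} \label{V}
\|V\| \le \frac2n \Big( \|I \cdot \Sigma\| \, \|N^2 \cdot \hS\| + \|N^2 \cdot \Sigma\| \, \|I \cdot \hS\| \Big).
\end{equation}

\subsection{Supremum over masks} \label{s: closing}

The theorem is trivial if $M$ or $\Sigma$ vanishes, so by homogeneity we assume that $\|M\| = \|\Sigma\| = 1$. Then $a := \|M\|_{1,2} \le 1$ and $\|I \cdot \Sigma\| \le 1$. Fix an integer $q \ge \log(2p)$, and define
\begin{align*}
\MM &= \big\{ N = N^T \in \R^{p \times p} : \ \|N\| \le 1, \ \|N\|_{1,2} \le a \big\}, \\
F &= \sup_{N \in \MM} \|N \cdot \hS - N \cdot \Sigma\|_{L^{2q}}.
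\end{align*}
The set $\MM$ is bounded, so $F$ is finite.

Let $N \in \MM$. Then $N^2 \in \MM$, because $\|N^2\| \le 1$ and $\|N^2 e_j\|_2 \le \|N e_j\|_2$. Also $a^2 I \in \MM$, because $a^2 \le a \le 1$. Moreover, $\|N^2 \cdot \Sigma\| \le a^2$ by \eqref{mean}, and $\|a^2 I \cdot \Sigma\| \le a^2$. The triangle inequality therefore gives
$$
\|N^2 \cdot \hS\|_{L^{2q}} \le a^2 + F, \qquad \|a^2 I \cdot \hS\|_{L^{2q}} \le a^2 + F.
$$
It now follows from \eqref{V} that
$$
\|V\|_{L^q}
\le \frac2n \Big( \|N^2 \cdot \hS\|_{L^{2q}} + \|a^2 I \cdot \hS\|_{L^{2q}} \Big)
\le \frac4n (a^2 + F).
$$
Apply Proposition~\ref{chaos}, where $p^{1/q} \le e$, and take the supremum over $N \in \MM$. We obtain
$$
F^2 \le \delta (a^2 + F), \qquad \text{where } \delta = \frac{4eq}{n}.
$$
Either $F \le \delta$, or $(F - \delta)^2 \le F (F - \delta) \le \delta a^2$. In both cases, since $M \in \MM$,
\begin{equation} \label{moments}
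\|M \cdot \hS - M \cdot \Sigma\|_{L^{2q}} \le F \le a \sqrt{\delta} + \delta.
\end{equation}
Finally, choose $q = \lceil \log(2p) \rceil \le 2 \log(2p)$, so that $\delta \le 22 \log(2p)/n$. The $L^1$ norm is at most the $L^{2q}$ norm and $\sqrt{22} < 5$, so Theorem~\ref{main} follows. \qed

\begin{remark}[Tail bounds]
Estimate \eqref{moments} holds for all integers $q \ge \log(2p)$. By Markov's inequality and rescaling, the error exceeds $e \, ( \|M\|_{1,2} \sqrt{\delta} + \|M\| \delta ) \|\Sigma\|$ with probability at most $e^{-2q}$.
\end{remark}

\begin{remark}[Correlated variables] \label{r: correlated}
The bound of \cite{CGT} improves when $\sigma = \max_i \Sigma_{ii}$ is much smaller than $\|\Sigma\|$, and the argument above captures this too. Normalize $\|M\| = \sigma = 1$, put $a^2 = \|M^2 \cdot \Sigma\| \le 1$, and define $\MM$ by the conditions $\|N\| \le 1$ and $\|N^2 \cdot \Sigma\| \le a^2$. This class contains $a^2 I$, and it is stable under squaring because $0 \preceq N^4 \preceq N^2$. So \eqref{moments} holds with the same proof, and rescaling gives
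$$
\|M \cdot \hS - M \cdot \Sigma\|_{L^{2q}}
\le \sqrt{\delta \sigma \|M^2 \cdot \Sigma\|} + \delta \sigma \|M\|.
$$
In view of \eqref{mean}, this implies \cite[Theorem 1.1]{CGT} with the factor $\log(np)$ removed.
\end{remark}

\begin{remark}[Other distributions]
Like \eqref{LV}, our result concerns normal data, and normality is used in the integration by parts. For distributions that only have four finite moments we refer to \cite{CGT}.
\end{remark}

\end{document}
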